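# THE EXACT SIGNAL STRENGTH FOR THE ORACLE PROPERTY OF THE ADAPTIVE ELASTIC-NET

Claude

*Autonomous unpublished manuscript*

We determine how large the nonzero regression coefficients must be for the adaptive elastic-net to have the oracle property. For designs with bounded eigenvalues, we give a necessary and sufficient condition in terms of the dimension, the sparsity, the weight exponent, the leverage and the error moments. It replaces the sufficient conditions of Zou and Zhang [*Ann. Statist.* **37** (2009) 1733–1751]. With a growing exponent, the estimator attains the information-theoretic limit, including its constant. When only sparse eigenvalues are bounded, so that the dimension may far exceed the sample size, we again find the exact condition. In that setting, no tuning and no monotone weight function reaches the limit. The necessity results allow arbitrary data-dependent tuning.

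## 1. Introduction.

### 1.1. *Background.*

We work with the linear model

$$y=X\beta^*+\varepsilon,\tag{1.1}$$

where $X$ is a fixed $n\times p$ matrix with columns $x_j$, and $p\ge2$. The errors are i.i.d. with mean zero and variance $\sigma^2$. Put

$$\mathcal A=\{j:\beta_j^*\ne0\},\qquad s=|\mathcal A|\ge1,\qquad \theta=\frac{\sqrt n}{\sigma}\min_{j\in\mathcal A}|\beta_j^*|.$$

All of these, and the error law, may change with $n$. We write $a_n\ll b_n$ for $a_n/b_n\to0$.

An estimator has the oracle property of Fan and Li (2001) if it finds $\mathcal A$ and behaves like least squares on $\mathcal A$. Zou and Zhang (2009) introduced the adaptive elastic-net, which joins the weights of Zou (2006) to the elastic-net of Zou and Hastie (2005). They proved its oracle property under bounded eigenvalues, vanishing leverage and $2+\delta$ error moments. They also assumed that $\log p/\log n\to\nu<1$ and that the weight exponent satisfies $\gamma>2\nu/(1-\nu)$. For $p\asymp n^\nu$, their tuning conditions require

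$$\theta\gg p^{1/2+1/\gamma}.\tag{1.2}$$

### 1.2. *Two questions about two-step methods.*

The first question is how far (1.2) can be lowered. Huang, Ma and Zhang (2008) and Zhang, Jeng and Liu (2008) gave sufficient conditions for the adaptive lasso through properties of its initial estimator. Under restricted eigenvalues and normal errors, Zhou, van de Geer and Bühlmann (2009) proved selection consistency for $\gamma=1$ when $\theta\gtrsim s\sqrt{\log p}$ and $s\lesssim\sqrt{n/\log p}$. They left open the problem of a lower bound. See also van de Geer, Bühlmann and Zhou (2011). Fan, Xue and Zou (2014) showed that one reweighting of the lasso with SCAD-type weights succeeds when $\theta\gtrsim\sqrt{s\log p}$.

The second question is whether the adaptive elastic-net can do as well as any other method. Concave and multi-stage procedures succeed when $\theta\ge C\sqrt{\log p}$ [C.-H. Zhang (2010), T. Zhang (2013), Feng and Zhang (2019)]. The best constant is known for orthogonal designs [Butucea et al. (2018)] and nearly isometric ones [Ndaoud (2020)]. T. Zhang (2013) attributes the extra factor $\sqrt s$ of two-step methods to the bias of the lasso. We know of no earlier proof that this factor is unavoidable for every tuning.

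### 1.3. *The exact conditions.*

We answer both questions in the minimax sense. Let $r$ be the noise level in (3.1), which is of order $\sqrt{\log p}$ for light-tailed errors. Under bounded eigenvalues and for $\gamma\ge1$, the oracle property is attainable if and only if

$$\theta\gg r\,s^{1/(2\gamma)}\min\{r^{1/\gamma},\sqrt s\}.$$

Under bounded sparse eigenvalues and sub-Gaussian errors, it is attainable if and only if

$$\theta\gg s^{1/2+1/(2\gamma)}\sqrt{\log p}.$$

For normal errors, both statements hold for every $\gamma>0$. The necessity parts concern sparse models with $s\to\infty$. In the first setting, a growing $\gamma$ makes the estimator optimal among all methods, with the exact constant. In the second, no monotone weights can remove the factor $\sqrt s$.

Section 2 defines the estimator. Section 3 treats bounded eigenvalues, and Section 4 gives examples. Section 5 treats ultra-high dimensions. All proofs are in Section 6.

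## 2. Method.

The elastic-net and the adaptive elastic-net are

$$\tilde\beta=\Big(1+\frac{\lambda_2}n\Big)\arg\min_\beta\big\{\|y-X\beta\|_2^2+\lambda_2\|\beta\|_2^2+\lambda_1\|\beta\|_1\big\},$$

$$\hat\beta=\Big(1+\frac{\lambda_2}n\Big)\arg\min_\beta\Big\{\|y-X\beta\|_2^2+\lambda_2\|\beta\|_2^2+\lambda_1^*\sum_jf(|\tilde\beta_j|)|\beta_j|\Big\},$$

with $f(t)=t^{-\gamma}$ and $f(0)=\infty$. The choice $\lambda_2=0$ gives the adaptive lasso. If $X$ has deficient column rank, we require $(\lambda_1,\lambda_2)\ne(0,0)$. Our conditions are simplest in terms of

$$\lambda=\frac{\lambda_1}{2\sigma\sqrt n},\qquad \mu=\frac{\lambda_2}{n},\qquad \lambda^*=\frac{\lambda_1^*}{2\sigma\sqrt n}\Big(\frac{\sqrt n}\sigma\Big)^\gamma .$$

Our necessity results hold for any nonincreasing $f$ such that $t^\gamma f(t)$ is nondecreasing. This covers the variants $(t+1/n)^{-\gamma}$ and, for $\gamma=1$, $\max\{1/t,1\}$.

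Let $\hat{\mathcal A}$ be the support of $\hat\beta$, and let $\hat\beta^o$ be the least squares estimator on $\mathcal A$, extended by zeros. By the *oracle property* we mean

- (O1) $\Pr(\hat{\mathcal A}=\mathcal A)\to1$;
- (O2) $\|X(\hat\beta-\hat\beta^o)\|_2/\sigma\to0$ in probability.

In place of (O2), Zou and Zhang (2009) use the following statement, where $\Sigma_{\mathcal A}=X_{\mathcal A}^TX_{\mathcal A}$:

- (O2′) for every sequence of unit vectors $\alpha$,
$$\sigma^{-1}\alpha^T\frac{I+\lambda_2\Sigma_{\mathcal A}^{-1}}{1+\lambda_2/n}\Sigma_{\mathcal A}^{1/2}(\hat\beta_{\mathcal A}-\beta^*_{\mathcal A})\to_dN(0,1).$$

In each of our sufficiency theorems, (O2′) also holds in two cases. One is that the errors are normal. The other is that $\max_i\sum_{j\in\mathcal A}x_{ij}^2/n\to0$ and the standardized errors have either a fixed law or a bounded moment of order above two. We verify this after Lemma 6.2.

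## 3. Statistical theory.

Fix constants $0<b<1<B$, $q\in[2,\infty]$ and $M$. We use four conditions.

- (C1) The eigenvalues of $X^TX/n$ lie in $[b,B]$.
- (C2) $\max_i\sum_jx_{ij}^2/n\le h$.
- (C3) $(E|\varepsilon_1|^q)^{1/q}\le M\sigma$ if $q<\infty$, and $Ee^{t\varepsilon_1}\le e^{M^2\sigma^2t^2/2}$ for all $t$ if $q=\infty$.
- (C4) $\lambda_2\|\beta^*\|_2/(\sigma\sqrt n)\to0$.

We take $M$ strictly larger than the value needed by normal errors. Condition (C1) implies (C2) with $h=B$, and (C3) always holds with $q=2$. So $h$ and $q$ only record additional information, when it is available. Condition (C4) is the ridge condition of Zou and Zhang (2009). Define

$$r=\sqrt{\log p}+r_0,\qquad r_0=p^{1/q}(h\wedge1)^{1/2-1/q},\tag{3.1}$$

$$\Theta_1=r^{1+1/\gamma}s^{1/(2\gamma)},\qquad\Theta_2=r\,s^{1/2+1/(2\gamma)},\qquad\Theta=\min\{\Theta_1,\Theta_2\}.$$

**THEOREM 3.1.** *Assume* (C1)–(C4) *and fix $\gamma>0$. The adaptive elastic-net has the oracle property in each of the following cases.*

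(a) *$\lambda\sqrt p=O(r)$ and $r^{1+\gamma}\ll\lambda^*\ll\theta^\gamma/\sqrt s$.*

(b) *Either $\gamma\ge1$ or the errors are normal, and*
$$\lambda\gg r,\qquad(\sqrt s\lambda)^\gamma\ll\lambda^*\ll\theta^\gamma/\sqrt s.\tag{3.2}$$

*Tuning parameters satisfying* (a) *exist when $\theta\gg\Theta_1$, and tuning parameters satisfying* (3.2) *exist when $\theta\gg\Theta_2$.*

With $q=2$ we have $r\asymp\sqrt p$. For $p\asymp n^\nu$, the tuning conditions of Zou and Zhang (2009) imply (C4), $\lambda\to0$ and $p^{(1+\gamma)/2}\ll\lambda^*\ll\theta^\gamma/\sqrt p$. Part (a) therefore contains their theorem. It needs no moment beyond the second, and it allows $p$ to be as large as $n$.

Under $q$ moments, the usual noise level for penalized least squares is $p^{1/q}$ [Kim, Choi and Oh (2008)]. Formula (3.1) shows how low leverage reduces it. The next theorem shows that this formula, and every exponent in $\Theta$, is exact.

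**THEOREM 3.2.** *Fix $\gamma>0$. Let $s\to\infty$, $2s\le p\le n$ and $h\ge4p/n$, and suppose that $\theta/\Theta$ does not tend to infinity. Then there are models satisfying* (C1)–(C3)*, with $s$ nonzero coefficients of size at least $\sigma\theta/\sqrt n$, in which no choice of $(\lambda_1,\lambda_2,\lambda_1^*)$ gives the oracle property. The choice may depend on the data and on $\beta^*$.*

*If $q>2$, no choice gives both* (O1) *and* (O2′)*. If $q=\infty$, the errors in these models are normal.*

The restriction on $h$ is mild, since (C1) forces $h\ge bp/n$. Theorems 3.1 and 3.2 show that $\theta\gg\Theta$ is necessary and sufficient whenever $\gamma\ge1$, or the errors are normal, or $\Theta_1\le\Theta_2$. In the remaining case we prove only that $\theta\gg\Theta_2$ is necessary and $\theta\gg\Theta_1$ is sufficient.

A fixed $\gamma$ always costs a power of $s$. A growing $\gamma$ removes this cost. Put

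$$t_1=\sqrt{(2/b)\log p},\qquad t_2=\sqrt{(2/b)\log s}.$$

**THEOREM 3.3.** *Fix $a\in(0,1)$ and let $p\to\infty$.*

(a) *Assume* (C1)–(C4)*. Suppose that the errors are normal, or that $2<q<\infty$ and $r_0\ll\sqrt{\log p}$. Take*
$$\gamma\gg\log(s\log p),\qquad\lambda\sqrt p\ll\sqrt{\log p},\qquad\lambda^*=\{(1+a/2)t_1\}^\gamma.$$
*If $\theta\ge(1+a)(t_1+t_2)$, the adaptive elastic-net has the oracle property.*

(b) *Let $2s\le p\le n$, $X^TX=bnI$ and $\theta\le(1-a)(t_1+t_2)$, with normal errors. For any estimator, the worst-case probability of recovering $\mathcal A$ tends to zero.*

Part (b) is the known limit for the sequence model [Butucea et al. (2018)], and we include its short proof. In part (a), the weights act nearly as a threshold on the initial estimate. Thus the estimator attains the minimax limit over (C1), however small the constant $b$ is. When $h\asymp p/n$, it does so under $q$ moments as soon as $p\ll n^{1-2/q}\log p$.

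## 4. Examples.

EXAMPLE 1. Let $\theta\asymp\sqrt n$, $p\asymp n^\nu$, $s\asymp n^{\nu'}$ and $h\asymp p/n$, where $0<\nu'\le\nu<1$. Then $r=n^{\varrho+o(1)}$ with $\varrho=\max\{0,\,1/q-(1-\nu)/2\}$. Theorem 3.1(a) applies when

$$\gamma>\frac{\nu'+2\varrho}{1-2\varrho}.$$

The bound $2\nu/(1-\nu)$ is the extreme case $q=2$, $\nu'=\nu$. If $q\ge2/(1-\nu)$, the requirement is only $\gamma>\nu'$. The ordinary weights $\gamma=1$ then work for every $\nu<1$.

EXAMPLE 2. The simulations of Zou and Zhang (2009) use normal errors and $s\approx p/3$. For their growth rates and exponents, the smallest nonzero coefficient must exceed the following orders.

| $p$ | $\gamma$ | Condition (1.2) | Exact condition |
|---|---|---|---|
| $n^{1/2}$ | 3 | $n^{-1/12}$ | $n^{-5/12}(\log n)^{2/3}$ |
| $n^{2/3}$ | 5 | $n^{-1/30}$ | $n^{-13/30}(\log n)^{3/5}$ |

The tuning of Theorem 3.3 lowers both requirements to order $\sqrt{\log n/n}$.

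## 5. Ultra-high dimensional data.

We now replace (C1) by the sparse Riesz condition of Zhang and Huang (2008). Here $L$ is a fixed positive integer.

- (C1′) $b\|v\|_2^2\le\|Xv\|_2^2/n\le B\|v\|_2^2$ for every $v$ with at most $Ls$ nonzero entries.

In this section $r=\sqrt{\log p}$, so that $\Theta_2=s^{1/2+1/(2\gamma)}\sqrt{\log p}$. No screening step is used.

**THEOREM 5.1.** *There is $L_0=L_0(b,B)$ with the following property. Assume* (C1′) *with $L\ge L_0$, together with* (C4) *and* (3.2)*. Then the adaptive elastic-net has the oracle property in each of the following cases.*

(a) *The errors are normal and $\gamma>0$.*

(b) *Condition* (C3) *holds with $q=\infty$, and $\gamma\ge1$.*

(c) *The errors have finite variance, $\max_{i,j}|x_{ij}|=O(1)$, $\gamma\ge1$ and $\lambda^*\gg s^{(1+\gamma)/2}$.*

Thus $\theta\gg\Theta_2$ suffices in cases (a) and (b). Case (c) allows exponentially many predictors with only two error moments. We do not know whether its extra condition on $\lambda^*$ is necessary.

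**THEOREM 5.2.** *Fix $L$ and $\gamma>0$. Let $s\to\infty$, $\limsup\log s/\log p<1$ and $s\log p\ll n$. There is a constant $c>0$ such that, in each case below, some models satisfying* (C1′)*, with normal errors and $s$ nonzero coefficients of size at least $\sigma\theta/\sqrt n$, defeat every choice of tuning parameters. The choice may depend on the data and on $\beta^*$.*

(a) *If $\theta/\Theta_2$ does not tend to infinity, the oracle property fails, in both forms.*

(b) *If $\theta\le c\,\Theta_2$, then* (O1) *fails.*

(c) *If $\theta\le c\sqrt{s\log p}$, then* (O1) *fails for every nonincreasing weight function $f:[0,\infty)\to[0,\infty]$, even a data-dependent one.*

The constants $b$ and $B$ may be arbitrarily close to one. For $\gamma=1$, part (b) says that consistent selection by the adaptive lasso requires

$$n\gtrsim\frac{\sigma^2s^2\log p}{\min_{j\in\mathcal A}|\beta^*_j|^2}.$$

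This gives the lower bound sought by Zhou, van de Geer and Bühlmann (2009), and it matches their signal condition. Part (c) covers the thresholded lasso and one-step SCAD. It shows that the condition of Fan, Xue and Zou (2014) has the best possible order. It also shows that one reweighting cannot match the multi-stage procedure of T. Zhang (2013).

## 6. Proofs.

Divide $X$ by $\sqrt n$ and $y$ by $\sigma$, and multiply all coefficient vectors by $\sqrt n/\sigma$. The errors now have variance one, and $\min_{\mathcal A}|\beta_j^*|=\theta$. Both steps minimize a criterion of the form

$$\tfrac12\|y-X\beta\|_2^2+\tfrac\mu2\|\beta\|_2^2+\sum_j\pi_j|\beta_j|.\tag{6.1}$$

Let $\check\beta$ be the minimizer when all the penalty levels equal $\lambda$, so that $\tilde\beta=(1+\mu)\check\beta$. From now on, $\pi_j$ denotes the level in the second step. For power weights, $\pi_j=\lambda^*|\tilde\beta_j|^{-\gamma}$. Put

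$$G=X^TX,\quad G_\mu=G+\mu I,\quad\Delta=\check\beta-\beta^*,\quad\zeta=X^T\varepsilon-\mu\beta^*,\quad Z=X^T(y-X\hat\beta^o).$$

The Karush–Kuhn–Tucker (KKT) conditions of the first step are

$$G_\mu\Delta=\zeta-\lambda g,\qquad g\in\partial\|\check\beta\|_1.\tag{6.2}$$

In the sufficiency theorems, $\theta\to\infty$ and (C4) reads $\mu\|\beta^*\|_2\to0$. Hence $\mu\sqrt s\to0$ there, and we may assume $\mu\le1$. The letters $c$ and $C$ denote positive constants that do not depend on $n$.

**LEMMA 6.1.** *Let $U$ be a nonrandom $n\times k$ matrix with $k\le p$. Suppose its columns have norm at most a constant $v_0$, and its rows have squared norm $O(h\wedge1)$. Under* (C3)*, $\|U^T\varepsilon\|_\infty=O_P(r)$. If $2<q<\infty$, then for each fixed $a>0$,*

$$\|U^T\varepsilon\|_\infty\le(1+a)v_0\sqrt{2\log k}+O_P(1+r_0).\tag{6.3}$$

*For normal errors,* (6.3) *holds without $r_0$. The row condition is not needed when $q=\infty$.*

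PROOF. The normal and sub-Gaussian cases follow from a union bound. For $q=2$, use $E\|U^T\varepsilon\|_2^2\le pv_0^2$.

For $2<q<\infty$ we use the Fuk–Nagaev inequality of Einmahl and Li (2008, Theorem 4 of the arXiv version). For independent centered real variables $Y_i$ with $\sum_iEY_i^2\le v_0^2$, it gives

$$\Pr\Big(\Big|\sum_iY_i\Big|\ge2v_0+t\Big)\le\exp\Big\{-\frac{t^2}{2(1+a)^2v_0^2}\Big\}+C_{a,q}\frac{\sum_iE|Y_i|^q}{t^q}.$$

Apply it to each column with $t=(1+a)v_0\sqrt{2\log k}+x$. Since $\sum_{i,j}|U_{ij}|^q\le Cp(h\wedge1)^{q/2-1}=Cr_0^q$, the sum of the bounds is at most $e^{-cx^2}+C(r_0/x)^q$. □

Under (C1) and (C2), the lemma applies to $X$ multiplied on the right by any matrix of bounded operator norm with at most $p$ columns. Therefore

$$\|X^T\varepsilon\|_\infty+\|G_\mu^{-1}X^T\varepsilon\|_\infty+\|\hat\beta^o-\beta^*\|_\infty+\|Z\|_\infty=O_P(r).\tag{6.4}$$

For the second and third terms we may take $v_0=b^{-1/2}$.

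**LEMMA 6.2.** *Assume* (C1′)*,* (C4) *and $\theta\to\infty$. Suppose that $\|\pi_{\mathcal A}\|_2\to0$ in probability and that, with probability tending to one,*

$$\min_{j\in\mathcal A}|\hat\beta_j^o|\ge1,\qquad\pi_k\ge1+|Z_k|\quad\text{for all }k\notin\mathcal A.$$

*Then the oracle property holds.*

PROOF. Let $\beta'$ minimize (6.1) among vectors supported on $\mathcal A$. Its KKT conditions give

$$b\|\beta'-\hat\beta^o\|_2\le\mu\|\hat\beta^o\|_2+\|\pi_{\mathcal A}\|_2.$$

The right side is $o_P(1)$, because $\|\hat\beta^o-\beta^*\|_2=O_P(\sqrt s)$. So, with probability tending to one, $\beta'$ has support $\mathcal A$ and

$$|x_k^T(y-X\beta')|\le|Z_k|+B\|\beta'-\hat\beta^o\|_2<\pi_k\qquad(k\notin\mathcal A).$$

On this event $\beta'$ is the unique minimizer of (6.1), and $\hat\beta=(1+\mu)\beta'$. Finally,

$$\|X(\hat\beta-\hat\beta^o)\|_2\le\sqrt B\,\{2\|\beta'-\hat\beta^o\|_2+\mu\|\hat\beta^o\|_2\}=o_P(1).\qquad\square$$

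The matrix $(I+\mu G_{\mathcal{AA}}^{-1})/(1+\mu)$ is $I+O(\mu)$, and $\mu\sqrt s\to0$. Hence the statistic in (O2′) equals $\alpha^TG_{\mathcal{AA}}^{-1/2}X_{\mathcal A}^T\varepsilon+o_P(1)$. The squared coefficients of this sum add to one, and each is at most $\max_i\sum_{j\in\mathcal A}x_{ij}^2/b$. Lindeberg's theorem now gives the claim at the end of Section 2.

By Lemma 6.2, the inactive variables are removed once

$$W=\max_{k\notin\mathcal A}|\tilde\beta_k|^\gamma(1+|Z_k|)$$

is $o_P(\lambda^*)$. Bounding the two factors separately would lose a factor $r$. The next lemma avoids this loss, because the large false positives sit at essentially nonrandom coordinates. Its first step is the standard argument of Bickel, Ritov and Tsybakov (2009). Comparison with a noiseless lasso is also used by van de Geer (2018), and concentration of the lasso fit by Bellec and Tsybakov (2017).

**LEMMA 6.3.** *Assume* (C1′) *with $L\ge L_0(b,B)$,* (C4)*, $\theta\to\infty$, $\lambda\gg\sqrt{\log p}$ and $\|X^T\varepsilon\|_\infty=o_P(\lambda)$. Then $\|\tilde\beta-\beta^*\|_2=O_P(\sqrt s\lambda)$. If $\gamma\ge1$, then*

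$$W=O_P\{(\sqrt s\lambda)^\gamma\}+O_P(s^{\gamma/2})(1+\|Z\|_\infty).\tag{6.5}$$

*If the errors are normal, then $W=O_P\{(\sqrt s\lambda)^\gamma\}$ for every $\gamma>0$.*

PROOF. Put $m=Ls$, $K=1+\sqrt{B/b}$, $L_1=144(B+1)/b$ and $L_0=64K^2(L_1+1)$.

Split a vector $v$ into blocks of $m$ coordinates, in decreasing order of magnitude. The Euclidean norms of all blocks but the first sum to at most $\|v\|_1/\sqrt m$. Hence

$$\|v\|_2\le\|Xv\|_2/\sqrt b+K\|v\|_1/\sqrt m.\tag{6.6}$$

In particular,

$$|T|\le(L_1+1)s,\quad\|v_{T^c}\|_1\le3\|v_T\|_1\quad\Longrightarrow\quad b\|v\|_2^2\le4v^TG_\mu v.\tag{6.7}$$

*Step 1: basic bounds.* We work on the event $\|\zeta\|_\infty\le\lambda/4$, whose probability tends to one. By (6.2),

$$\Delta^TG_\mu\Delta\le\tfrac32\lambda\|\Delta_{\mathcal A}\|_1-\tfrac12\lambda\|\Delta_{\mathcal A^c}\|_1.$$

So (6.7) applies with $T=\mathcal A$, and

$$\|\Delta\|_2\le6\sqrt s\lambda/b,\qquad\Delta^TG_\mu\Delta\le9s\lambda^2/b.\tag{6.8}$$

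This proves the first assertion. For $|T|\le m$ we have $\|(G_\mu\Delta)_T\|_2^2\le(B+1)\Delta^TG_\mu\Delta$. Since $m\ge L_1s+1$, it follows that

$$\#\{k:|(G_\mu\Delta)_k|\ge\lambda/4\}\le L_1s.\tag{6.9}$$

We also note that, for any nonrandom vector $v$,

$$\max_k|v_k|^\gamma(1+|Z_k|)\le\Big\{\sum_kv_k^2(1+|Z_k|)^{2/\gamma}\Big\}^{\gamma/2}=O_P(\|v\|_2^\gamma),\tag{6.10}$$

provided that $\gamma\ge1$ or the errors are normal. Indeed $EZ_k^2\le B$, so $E(1+|Z_k|)^{2/\gamma}$ is bounded in both cases.

*Step 2: the case $\gamma\ge1$.* Let $\bar\beta$ minimize $\frac12(\beta-\beta^*)^TG_\mu(\beta-\beta^*)+\lambda\|\beta\|_1$. It solves (6.2) with $\zeta=0$ and some subgradient $\bar g$, so (6.8) and (6.9) apply to it. The nonrandom set $T=\{k:|\bar g_k|\ge1/2\}$ contains its support and has at most $L_1s$ elements.

Put $v=\check\beta-\bar\beta$. Each product $(g_k-\bar g_k)v_k$ is nonnegative, and it is at least $|v_k|/2$ for $k\notin T$. Subtracting the two KKT systems gives

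$$v^TG_\mu v\le\zeta_T^Tv_T-\tfrac\lambda4\|v_{T^c}\|_1.$$

Thus $\|v_{T^c}\|_1\le\|v_T\|_1$, and (6.7) yields $\|v\|_2\le4\|\zeta_T\|_2/b=O_P(\sqrt s)$. Now use $|\tilde\beta_k|\le2|\bar\beta_k|+2\|v\|_2$ and apply (6.10) to $\bar\beta_{\mathcal A^c}$. This gives (6.5).

*Step 3: normal errors.* Let $X_\mu$ be $X$ stacked on $\sqrt\mu I$. For two error vectors, (6.2) and monotonicity of the subdifferential give

$$\|X_\mu(\Delta-\Delta')\|_2^2\le(\varepsilon-\varepsilon')^TX(\Delta-\Delta').$$

So $\varepsilon\mapsto X_\mu\Delta$ is 1-Lipschitz. With $D=G_\mu\Delta$, Gaussian concentration gives $\|D-ED\|_\infty=O_P(\sqrt{\log p})=o_P(\lambda)$.

Let $T=\mathcal A\cup\{k:|ED_k|\ge\lambda/2\}$. This set is nonrandom, and (6.9) shows that $|T|\le(L_1+1)s$ for large $n$. If $\check\beta_k\ne0$, then $|D_k|\ge3\lambda/4$. Hence, with probability tending to one, $\Delta$ is supported on $T$ and equals there

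$$F=\{(G_\mu)_{TT}\}^{-1}D_T.$$

Each coordinate of $F$ is a $b^{-1/2}$-Lipschitz function of $\varepsilon$. Therefore $\|F-EF\|_\infty=O_P(\sqrt{\log2s})$ and $\|F-EF\|_2=O_P(\sqrt s)$. By (6.8), $\|EF\|_2=O(\sqrt s\lambda)$. Also $\|Z_T\|_\infty=O_P(\sqrt{\log2s})$. Applying (6.10) to $EF$, we obtain

$$W=O_P\{(\sqrt s\lambda)^\gamma+(\log2s)^{(1+\gamma)/2}\}=O_P\{(\sqrt s\lambda)^\gamma\}.\qquad\square$$

PROOF OF THEOREM 3.1. Under (C1), equation (6.2) gives

$$\tilde\beta-\beta^*=(1+\mu)G_\mu^{-1}X^T\varepsilon+e,\qquad\|e\|_2\le C\lambda\sqrt p+o(1).\tag{6.11}$$

In case (a), (6.4) then gives $\|\tilde\beta-\beta^*\|_\infty=O_P(r)$ and $W=O_P(r^{1+\gamma})=o_P(\lambda^*)$. The tuning condition forces $\theta\gg r$.

In case (b), Lemma 6.3 and (6.4) give $W=O_P\{(\sqrt s\lambda)^\gamma\}=o_P(\lambda^*)$. Here we use $r\ll\lambda^\gamma$ when $\gamma\ge1$. Condition (3.2) forces $\theta\gg\sqrt s\lambda$.

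In both cases, $|\tilde\beta_j|$ and $|\hat\beta_j^o|$ exceed $\theta/2$ for all $j\in\mathcal A$, with probability tending to one. Then $\|\pi_{\mathcal A}\|_2\le\lambda^*\sqrt s\,(2/\theta)^\gamma\to0$, and Lemma 6.2 applies.

For the last assertion, take $\lambda=0$ in case (a). In case (b), let $\lambda/r$ diverge slowly enough. □

PROOF OF THEOREM 5.1. In cases (a) and (b), a union bound shows that $\|X^T\varepsilon\|_\infty$ and $\|Z\|_\infty$ are $O_P(\sqrt{\log p})$.

In case (c), we use Nemirovski's inequality [Dümbgen et al. (2010)]. For independent centered vectors $Y_i$ in $\mathbb R^p$, it states that $E\|\sum_iY_i\|_\infty^2\le C\log p\sum_iE\|Y_i\|_\infty^2$. Thus $\|X^T\varepsilon\|_\infty=O_P(\sqrt{\log p})$, and

$$\|Z\|_\infty\le\|X^T\varepsilon\|_\infty+\sqrt B\,\|X(\hat\beta^o-\beta^*)\|_2=O_P(\sqrt{\log p}+\sqrt s).$$

In every case, Lemma 6.3 gives $W=o_P(\lambda^*)$ and $\|\tilde\beta-\beta^*\|_2=o_P(\theta)$. Also $\|\hat\beta^o-\beta^*\|_2=O_P(\sqrt s)=o_P(\theta)$. We conclude by Lemma 6.2, as in the preceding proof. □

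PROOF OF THEOREM 3.3. (a) Use (6.11), and apply (6.3) with $v_0=b^{-1/2}$ and with $a/8$ in place of $a$. With probability tending to one, the errors of $\tilde\beta$ and $\hat\beta^o$ on $\mathcal A$ are at most $t_2+at_1/4$, and

$$\max_{k\notin\mathcal A}|\tilde\beta_k|\le(1+a/4)t_1,\qquad\min_{j\in\mathcal A}\big(|\tilde\beta_j|\wedge|\hat\beta^o_j|\big)\ge(1+3a/4)t_1.$$

Put $c_a=(1+3a/4)/(1+a/2)>1$. Then $\pi_k\ge c_a^\gamma$ off $\mathcal A$, and $\pi_j\le c_a^{-\gamma}$ on $\mathcal A$. Since $c_a^\gamma\gg s\log p$ and $\|Z\|_\infty=O_P(\sqrt{\log p})$, Lemma 6.2 applies.

(b) Draw $\mathcal A$ uniformly among sets of size $s$, and set its coefficients to $\theta$. The Bayes rule selects the $s$ largest entries of $X^Ty/b$. The smallest active entry is $\theta-t_2+O_P(1)$, and the largest inactive entry is $t_1+O_P(1)$. So the Bayes rule succeeds with probability tending to zero. □

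**A construction for Theorems 3.2 and 5.2.** Increasing $\theta$ shrinks the class of models. Passing to a subsequence, we may therefore assume that $\theta$ equals a fixed multiple of the relevant threshold. In every case this gives $\theta\gg r$.

Choose $\delta\in(0,1/2)$ with $b\le(1-2\delta)^2$ and $(1+2\delta)^2\le B$. Put $\delta'=\sqrt{1-\delta^2}$. Index the predictors by $\mathcal A\cup\{0\}\cup\mathcal N$, where $\mathcal N$ has $N=p-s-1$ elements. For orthonormal vectors $e_j$, $j\in\mathcal A\cup\{0\}$, set

$$x_j=e_j\quad(j\in\mathcal A),\qquad x_0=\frac\delta{\sqrt s}\sum_{j\in\mathcal A}e_j+\delta'e_0.$$

This is the familiar way to make the lasso select a false variable; compare Zou (2006). The columns in $\mathcal N$ will be orthogonal to $e_j$ for all $j\in\mathcal A$.

Split $\mathcal A$ into $\mathcal A_1$ and $\mathcal A_2$, with $|\mathcal A_2|=\lfloor s/2\rfloor$. Let $\beta_j^*=\theta$ on $\mathcal A_2$ and $\beta_j^*=H\ge8\theta$ on $\mathcal A_1$. Write

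$$\xi_j=e_j^T\varepsilon,\qquad u=y-X\check\beta,\qquad u_j=e_j^Tu,\qquad\bar\mu=\frac\mu{1+\mu},\qquad\omega=\lambda+\frac{\bar\mu H}2.$$

For $k\notin\mathcal A$, put

$$\kappa_k=\min\Big\{1,\ \frac{|\tilde\beta_k|}{\max_{j\in\mathcal A_2}|\tilde\beta_j|}\Big\},$$

with $\kappa_k=1$ if the denominator vanishes. Let $\alpha$ be the indicator of $\mathcal A_2$ scaled to unit length. The bias in this direction is $J=\alpha^T(\hat\beta^o-\hat\beta)_{\mathcal A}$. Finally, define the event

$$\mathcal E=\Big\{\max_{j\in\mathcal A}|\xi_j|\le\theta/4,\quad1/2\le\xi_0\le\sqrt s\Big\}.$$

**LEMMA 6.4.** *For large $n$, the following hold on $\mathcal E$ for all tuning parameters.*

(a) *If $\hat{\mathcal A}=\mathcal A$, then*
$$\pi_0\ge\delta J/2+2/5,\qquad J\ge\sqrt{s/3}\;\kappa_k^\gamma\,\pi_k\quad\text{whenever }\kappa_k>0.$$
*When $\kappa_k=1$, this needs only that $f$ is nonincreasing.*

(b) *Either $\kappa_0\ge\min\{1,\sqrt s\,r/(2\theta)\}$, or*
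$$|\tilde\beta_0|\le\sqrt s\,r,\qquad\max_{j\in\mathcal A_2}|\tilde\beta_j|\le2\theta,\qquad-u_0\ge\delta\sqrt s\,\omega/4.\tag{6.12}$$

PROOF. (a) The active columns are orthonormal, so $\hat\beta_j^o=\beta_j^*+\xi_j>0$ on $\mathcal A$. Correct selection therefore forces $\hat\beta_j=\hat\beta_j^o-\pi_j>0$. Hence

$$J=|\mathcal A_2|^{-1/2}\sum_{j\in\mathcal A_2}\pi_j\ge0.\tag{6.13}$$

The assumptions on $f$ give $\pi_j\ge\kappa_k^\gamma\pi_k$ on $\mathcal A_2$, which proves the second inequality. The residual of the second step has coordinate $\hat\beta_j^o-\hat\beta_j/(1+\mu)\ge\pi_j$ along $e_j$, and coordinate $\xi_0$ along $e_0$. So the KKT condition for $x_0$ gives $\pi_0\ge\delta J/\sqrt3+\delta'\xi_0$, which proves the first.

(b) For $j\in\mathcal A$, the estimate $\tilde\beta_j$ is obtained by soft thresholding

$$z_j=\beta_j^*+\xi_j-\delta\check\beta_0/\sqrt s$$

at level $\lambda$. On $\mathcal A_2$ this gives $|\tilde\beta_j|\le5\theta/4+|\tilde\beta_0|/\sqrt s$. If $|\tilde\beta_0|>\sqrt s\,r$, the first alternative follows, because $r\le\theta/4$.

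Suppose then that $|\tilde\beta_0|\le\sqrt s\,r$. Now $|z_j-\beta_j^*|\le\theta/2$ on $\mathcal A$, so $|\tilde\beta_j|\le2\theta$ on $\mathcal A_2$. If $\lambda>2\theta$, these estimates vanish and $\kappa_0=1$.

If $\lambda\le2\theta$, then $u_j=z_j-\check\beta_j\ge0$ on $\mathcal A$. On $\mathcal A_1$ we have $\tilde\beta_j\ge H/2$, and so $u_j=\lambda+\bar\mu\tilde\beta_j\ge\omega$. The KKT condition for $x_0$ gives

$$\tfrac12\delta\sqrt s\,\omega+\delta'u_0\le\lambda+\bar\mu\sqrt s\,r\le\omega\,(1+2\sqrt s\,r/H).$$

The last factor is $o(\sqrt s)$, and (6.12) follows. □

PROOF OF THEOREM 3.2. Put $\ell=\lceil2/h\rceil$. Then $\ell\le n/p$ and $\ell\asymp1/(h\wedge1)$. Let the $e_j$, for all $p$ indices, be normalized indicators of disjoint sets of $\ell$ rows. Take $x_k=e_k$ for $k\in\mathcal N$, and $H=8\theta$. The eigenvalues of $G$ are $1$ and $1\pm\delta$, and the squared row norms are at most $2/\ell\le h$. So (C1) and (C2) hold.

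If $q=\infty$, take standard normal errors. Otherwise, let $R_i$ equal $\pm(p\ell)^{1/q}$ with probability $c_0/(2p\ell)$ each, and zero with the remaining probability. Let $\varepsilon_i$ be the sum of $R_i$ and an independent $N(0,1-ER_i^2)$ variable. We have $ER_i^2\le E|R_i|^q=c_0$, so (C3) holds for a small enough constant $c_0\le1/2$.

By Lemma 6.1, $\max_{\mathcal A}|\xi_j|=O_P(r)$. By symmetry of the $R_i$, $\Pr(\xi_0\ge1/2)\ge c$. Hence $\Pr(\mathcal E)\ge c$ for large $n$.

We claim that, for some $c_1>0$, the event

$$\mathcal E'=\Big\{\max_{k\in\mathcal N}|\xi_k|\ge2c_1r\Big\}$$

also has probability at least $c$. If $\sqrt{\log p}\ge r/2$, condition on the $R_i$. A shift cannot increase the normal probability of a symmetric interval, so the maximum exceeds $c\sqrt{\log p}$ with probability tending to one.

If instead $r_0>r/2$, then $q<\infty$ for large $n$. With probability at least $c$, exactly one $R_i$ is nonzero in the $N\ell$ rows belonging to $\mathcal N$. Given this, with probability at least $1/2$, its block satisfies $|\xi_k|\ge(p\ell)^{1/q}/\sqrt\ell\ge cr_0$. This proves the claim. The events $\mathcal E$ and $\mathcal E'$ are independent.

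Suppose that $\mathcal E\cap\mathcal E'$ occurs and $\hat{\mathcal A}=\mathcal A$. In this design, $\delta'\check\beta_0=\xi_0-u_0$. Hence (6.12) implies $\tilde\beta_0\ge\delta\sqrt s\lambda/4$, and Lemma 6.4(b) leaves two possibilities.

1. We have $\kappa_0\ge\min\{1,c\sqrt s\,r/\theta\}$. This includes the case in which (6.12) holds and $\lambda\ge c_1r$. Here $\pi_0\ge2/5$.
2. Condition (6.12) holds and $\lambda<c_1r$. Choose $k\in\mathcal N$ with $|\xi_k|\ge2c_1r$. Then $|\tilde\beta_k|\ge c_1r$, so $\kappa_k\ge c_1r/(2\theta)$. Correct selection requires $\pi_k\ge|\xi_k|\ge2c_1r$.

By Lemma 6.4(a), in either case,

$$J\ge c\sqrt s\,\min\{1,\ (\sqrt s\,r/\theta)^\gamma,\ r(r/\theta)^\gamma\}=c\min\{\sqrt s,\ (\Theta/\theta)^\gamma\}.$$

This is bounded away from zero. Since $\|X(\hat\beta-\hat\beta^o)\|_2\ge J$ when $\hat{\mathcal A}=\mathcal A$, conditions (O1) and (O2) cannot both hold.

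Now let $q>2$, and suppose that (O1) and (O2′) hold. The statistic in (O2′) is $Y-J$, where $Y=\alpha^T\xi_{\mathcal A}\to_dN(0,1)$ by Lyapunov's theorem. Since $Y$ and $Y-J$ have the same limit law,

$$E\{\arctan Y-\arctan(Y-J)\}\to0.$$

The derivation of (6.13) uses only correct selection and $\max_{\mathcal A}|\xi_j|\le\theta/4$. So $J\ge0$ with probability tending to one. As $Y$ is tight, the last display forces $J\to0$ in probability, a contradiction. □

In the proof just given, a small $\lambda$ escapes the large false positive at $x_0$. To prove Theorem 5.2, we add many inactive predictors that fit the noise and, in doing so, push $\check\beta_0$ upward. Property (D3) below is a one-sided form of the quotient property of Gaussian matrices [Wojtaszczyk (2010)]. Bellec (2018) studies a related obstruction to small penalties for prediction error.

PROOF OF THEOREM 5.2. Take standard normal errors, and put

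$$m=Ls,\qquad\rho=\frac\delta{\sqrt m},\qquad\tau=\frac{\delta^2}{4\sqrt L},\qquad a=\frac\tau{14},$$

$$d=\lceil C_1m\log p\rceil,\qquad\Lambda=\sqrt{2\log(N/d)},$$

where $C_1\ge1$ is a large constant. The assumptions give $d+s+1\le n$ and $N/d\ge p^c$ for large $n$. Hence

$$\Lambda\asymp r,\qquad\rho d/\Lambda\asymp\sqrt s\,r.\tag{6.14}$$

*Step 1: the design.* Let $V$ be a $d$-dimensional subspace of $\mathbb R^n$ orthogonal to all the $e_j$. We claim that there is a matrix $\Phi$, with columns $\phi_k\in V$ for $k\in\mathcal N$, such that:

- (D1) $(1-\delta)\|v\|_2\le\|\Phi v\|_2\le(1+\delta)\|v\|_2$ for every $v$ with at most $m$ nonzero entries;
- (D2) $\max_k\|\phi_k\|_2\le1+a$;
- (D3) $\max_k\phi_k^Tw\ge(1-a)\Lambda\|w\|_2/\sqrt d$ for every $w\in V$.

Draw the $\phi_k$ independently from $N(0,I_V/d)$. For $C_1$ large in terms of $\delta$, (D1) holds with probability tending to one [Baraniuk et al. (2008)]. So does (D2), by a chi-squared tail bound and $d\gg\log p$.

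For a fixed unit vector $w$ and large $n$, the normal tail estimate gives

$$\Pr\Big\{\max_k\sqrt d\,\phi_k^Tw<(1-a/2)\Lambda\Big\}\le\exp\{-d(N/d)^{a/2}\}.$$

Take a union bound over a $d^{-1/2}$-net of the unit sphere of $V$ with at most $(3\sqrt d)^d$ points. By (D2), passing from the net to the sphere costs at most $2\le a\Lambda/2$. This proves (D3).

Fix such a $\Phi$, and set

$$x_k=\phi_k-\rho e_0\qquad(k\in\mathcal N).$$

If $v$ has at most $m$ nonzero entries, then $|\rho\sum_{\mathcal N}v_k|\le\delta\|v\|_2$. Together with (D1), this gives $(1-2\delta)\|v\|_2\le\|Xv\|_2\le(1+2\delta)\|v\|_2$. So (C1′) holds.

*Step 2: the noise in $V$.* Let $\psi$ be the projection of $\varepsilon$ on $V$, and put

$$\Gamma^2=\sum_k\{|\phi_k^T\psi|-(1+3a)\Lambda\}_+^2.$$

A standard normal variable $Y$ satisfies $E(|Y|-t)_+^2\le e^{-t^2/2}$ for $t\ge0$. So (D2) gives

$$E\Gamma^2\le(1+a)^2N(N/d)^{-(1+a)^2}=o(d).$$

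For every $v$ we have $\psi^T\Phi v\le(1+3a)\Lambda\|v\|_1+\Gamma\|v\|_2$. Apply (6.6) to $\Phi$, and note that $\sqrt{d/m}\asymp\Lambda$. On an event of probability tending to one, we obtain $(1-a)\sqrt d\le\|\psi\|_2\le2\sqrt d$ and

$$\psi^T\Phi v\le(1+4a)\Lambda\|v\|_1+o(\sqrt d)\,\|\Phi v\|_2\qquad\text{for all }v.\tag{6.15}$$

The $o(\cdot)$ term is nonrandom and does not depend on $v$. We work on the intersection of this event with $\mathcal E$. Its probability is bounded away from zero.

*Step 3: the ridge term.* Suppose that (6.12) holds. Put

$$v=\check\beta_{\mathcal N},\qquad S=\sum_kv_k,\qquad w=\psi-\Phi v,\qquad t=-\rho u_0.$$

Then $t\ge\tau\omega$ by (6.12). The KKT conditions on $\mathcal N$ are

$$\phi_k^Tw+t=\lambda g_k+\mu v_k.\tag{6.16}$$

With the other coordinates fixed, $v$ minimizes the elastic-net criterion for the design $X_{\mathcal N}$ and the response

$$y'=(\xi_0-\delta'\check\beta_0)e_0+\psi,\qquad\|y'\|_2\le4\sqrt d.$$

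The residual is $u_0e_0+w$. Comparison with the zero vector gives $|u_0|\le4\sqrt d$ and $\|w\|_2\le4\sqrt d$. Hence $\|\Phi v\|_2\le6\sqrt d$.

Next compare with the minimum-norm least squares solution $v^\circ$. The penalty at $v$ is at most the penalty at $v^\circ$. Since $(\lambda,\mu)\ne(0,0)$, either $\|v\|_1\le\|v^\circ\|_1$ or $\|v\|_2\le\|v^\circ\|_2$. In both cases $\|v\|_\infty\le\|v^\circ\|_1\le H_0$, for a number $H_0$ that depends only on the design. We now fix

$$H=8\theta+8H_0/\tau+64\sqrt d/\delta.$$

By (6.12), $\bar\mu H/2\le\omega\le16\sqrt d/\delta$, so $\bar\mu\le1/2$. Therefore

$$\mu\|v\|_\infty\le2\bar\mu H_0\le\tau\bar\mu H/4\le t/2.$$

Combining this with (D3), (6.16) and $t\ge\tau\omega$ gives

$$0\le(1-a)\Lambda\|w\|_2/\sqrt d\le\lambda-t+\tau\bar\mu H/4\le(1-\tau)\lambda.\tag{6.17}$$

In particular, $t\le2\lambda$. Also $t\ge\tau\lambda$ and $t>0$.

*Step 4: a large false positive.* Since $\Phi v=\psi-w$,

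$$\frac{\|w\|_2}{\|\psi\|_2}\,\psi^T\Phi v-w^T\Phi v=\Big(1+\frac{\|w\|_2}{\|\psi\|_2}\Big)\big(\|w\|_2\|\psi\|_2-w^T\psi\big)\ge0.$$

By (6.17), $\|w\|_2/\|\psi\|_2\le(1-\tau)\lambda/\{(1-a)^2\Lambda\}$. Our choice of $a$ ensures that $(1-\tau)(1+4a)/(1-a)^2\le1-\tau/2$. So (6.15) gives

$$w^T\Phi v\le(1-\tau/2)\lambda\|v\|_1+\lambda\,o(d/\Lambda).$$

Multiply (6.16) by $v_k$ and sum over $k$. This yields $tS\ge\lambda\|v\|_1-w^T\Phi v$. Since $1/2\le\lambda/t\le1/\tau$,

$$S\ge\tfrac\tau4\|v\|_1-o(d/\Lambda).$$

The coordinate of the residual along $e_0$ is $u_0=\xi_0-\delta'\check\beta_0+\rho S$. Using (6.12) and (6.14), we get

$$\delta'\check\beta_0\ge\tfrac\delta4\sqrt s\,\lambda+\tfrac{\rho\tau}4\|v\|_1-o(\sqrt s\,r).$$

If $\|w\|_2\ge\|\psi\|_2/2$, then (6.17) gives $\lambda\ge\Lambda/3$. Otherwise $\psi^T\Phi v\ge\|\psi\|_2^2/2\ge d/3$, and (6.15) gives $\|v\|_1\ge d/(4\Lambda)$. In both cases, (6.14) shows that $\tilde\beta_0\ge c\sqrt s\,r$.

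Together with Lemma 6.4(b), this proves that, simultaneously for all tuning parameters,

$$\kappa_0\ge\min\{1,\ c_2\sqrt s\,r/\theta\}.\tag{6.18}$$

The constant $c_2>0$ does not depend on $\theta$ or $f$.

*Step 5: conclusion.* Suppose that $\hat{\mathcal A}=\mathcal A$. By Lemma 6.4(a), $\pi_0$ is finite and at least $2/5$.

For part (a), (6.18) gives $J\ge c\min\{\sqrt s,(\Theta_2/\theta)^\gamma\}$. We conclude as in the proof of Theorem 3.2.

For parts (b) and (c), Lemma 6.4(a) gives

$$\pi_0\ge\tfrac\delta2\sqrt{s/3}\;\kappa_0^\gamma\,\pi_0+\tfrac25.$$

This is impossible if $\frac\delta2\sqrt{s/3}\,\kappa_0^\gamma\ge1$. By (6.18), that inequality holds for large $n$ when $\theta=c\,\Theta_2$ and $c$ is small. This proves (b). When $\theta=c_2\sqrt s\,r$ we have $\kappa_0=1$, and only monotonicity of $f$ is used. This proves (c). □
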